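\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\e}{\mathrm{e}}

\title{A geometrical method deciding the first integrals\\ of the Lorenz and Rikitake systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using Liouville's invariants and elliptic periods, we give a criterion under which the non-constant local first integrals of a three-dimensional polynomial system satisfy no algebraic differential equation beyond the one that defines them. The Lorenz and Rikitake systems meet it at every complex value of their parameters where they have no rational first integral. This decides when they have a Liouvillian first integral, or more generally a differentially algebraic one, with or without dependence on time.
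\end{abstract}

\section{Historical overview.}\label{OVERVW}

In \cite{LC}, Labrunie and Conte used the invariants of second-order equations due to R.~Liouville and Tresse \cite{liu,tre} to search for first integrals without an ansatz. They treated the Lotka--Volterra, Lorenz and Rikitake systems. Their method produces some Darboux polynomials, but it cannot show that a list of first integrals is complete. It also left open a ``divergence enigma'': does the Lorenz model have a first integral of some unusual kind when its divergence vanishes?

The Darboux polynomials of the three systems have since been classified: by Moulin Ollagnier \cite{MO} for Lotka--Volterra, by Llibre and Zhang \cite{LZ} and Swinnerton-Dyer \cite{SD} for Lorenz, and by Llibre and Zhang \cite{LZR} for Rikitake. For the last two systems there are also results on first integrals of Darboux type \cite{Zh,Va}, and on those which are formal or analytic at an equilibrium, or meromorphic along a particular solution \cite{Va,LV,HSL}. All these prescribe either the form of the integral or its regularity. General structure theorems for Liouvillian first integrals are given in \cite{ACPW,KSS}, and necessary conditions for the Lorenz model to have two elementary ones in \cite{HZ}. We know of no classification of the Liouvillian first integrals of the Lorenz or Rikitake system.

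The closest results of the strength we seek concern the Painlev\'e equations, to which the Lorenz model reduces at special parameter values \cite{seg}. Casale \cite{cas}, Cantat and Loray \cite{CL}, and Casale and Weil \cite{CW} computed their Galois groupoids by excluding invariant webs and transverse affine structures. Degenerations serve this purpose in \cite{cas,CD}.

\medbreak

We show here that {\it the Lorenz and Rikitake systems either have a rational first integral, or have only first integrals which are as transcendental as possible}. No parameter value is left out, and the integral need only be holomorphic on some small open set. The rest of this section fixes the vocabulary and recalls classical facts. The method is set out in Section~\ref{METHOD} and applied in Section~\ref{RESULTS}, which contains the main results, Theorems~\ref{thL} and~\ref{thR}. Section~\ref{CONCL} answers the divergence enigma and gathers the results in Table~\ref{table1}.

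\subsection{Differentially algebraic and free first integrals.}

Let $X$ be a polynomial vector field on $\C^3$ with $Xx\neq0$, and put $K=\C(x,y,z)$. A {\it Darboux polynomial} is a non-constant polynomial $F$ with $XF=\kappa F$ for a polynomial eigenvalue $\kappa$. A {\it first integral} is a non-constant function $H$, holomorphic on some connected open set, with $XH=0$. A {\it time-dependent first integral} is a non-constant holomorphic local solution of $\p_tH+XH=0$.

A function is {\it differentially algebraic} if it generates, together with all its partial derivatives, a field of finite transcendence degree over $\C$. This class contains the elementary and Liouvillian functions, the solutions of integrable linear systems with rational coefficients, the elliptic functions and the Painlev\'e transcendents. It is closed under algebraic operations and composition.

At the other extreme, we call a first integral $H$ {\it free} if the functions $\p_y^i\p_z^jH$, $i,j\ge0$, are algebraically independent over $K$. Derivatives in $x$ can be eliminated by means of $XH=0$. So $H$ is free exactly when every algebraic partial differential equation it satisfies over $K$ is a consequence of $XH=0$. A free first integral is not differentially algebraic.

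\subsection{Webs and Liouville equations.}\label{LIOU}

On a domain of the $(y,z)$-plane, a {\it web} is a non-zero binary form $W(v)$ of positive degree in the tangent vector $v$, taken up to a factor. Its zero directions are its {\it branches}. A {\it Liouville equation} is an equation
\[
z''+a_1z'^3+3a_2z'^2+3a_3z'+a_4=0 ,\qquad a_i=a_i(y,z).
\]
In parametric form it reads $v\wedge\dot v+a(v)=0$, where $a$ is a binary cubic. Its pull-back by a local biholomorphism $\varphi$ is given by
\begin{equation}\label{law}
(\varphi^*a)(v)=\frac{a(d\varphi\,v)+d\varphi\,v\wedge d^2\varphi(v,v)}{\det d\varphi}.
\end{equation}
Liouville's form $L=L_1\,dy+L_2\,dz$ has coefficients which are polynomials in the $a_i$ and their derivatives. We use two of its classical properties \cite{liu,tre,BDE}.
\begin{enumerate}
\item Under a change of variables, $L$ transforms as a $1$-form multiplied by the Jacobian. If $L\ne0$, it is therefore a web preserved by every symmetry of the equation.
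\item If $L\equiv0$, then near every point where the $a_i$ are holomorphic there are coordinates in which the equation is $z''=0$. In these coordinates every germ of an infinitesimal symmetry is a projective vector field, hence polynomial.
\end{enumerate}

\subsection{Periods of elliptic curves.}\label{PER}

Let $q(s)$ be a cubic with coefficients in $\C[A,B]$ and non-zero discriminant. Suppose that the discriminant has a {\it nodal} factor $\Delta$. By this we mean that $\Delta$ is irreducible and that, at a generic point of $\Delta=0$, the cubic has one double and one simple root. For a class $\delta$ in the complex first homology of the complete curve $w^2=q(s)$, put
\[
T_\delta=\oint_\delta\frac{ds}{w},\qquad M_\delta=\oint_\delta\frac{s\,ds}{w}.
\]
The following facts are classical. The map $\delta\mapsto(T_\delta,M_\delta)$ is an isomorphism onto $\C^2$ (Legendre's relation). The monodromy around $\Delta=0$ is not the identity (Picard--Lefschetz). The $j$-invariant has a pole along $\Delta=0$, so it is not constant, and the monodromy group has finite index in $SL_2(\mathbb Z)$.

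\begin{lemma}\label{periods}
If $\delta\ne0$, then $T_\delta$ and $M_\delta$ are linearly independent over the algebraic functions of $(A,B)$.
\end{lemma}

\begin{proof}
Let $uT_\delta+vM_\delta=0$ with $u,v$ algebraic and not both zero. By Legendre's relation, the classes satisfying this identity form a line. The line is stable under the finite-index subgroup of the monodromy coming from loops that fix $u$ and $v$. But a finite-index subgroup of $SL_2(\mathbb Z)$ has no invariant line.
\end{proof}

\section{Principle of the method.}\label{METHOD}

We first show that a first integral which is not free forces the flow to preserve a web or a Liouville equation. We then rescale $X$ towards a system solved by elliptic functions. The limit of the preserved structure has symmetries given by elliptic integrals, and their monodromy leads to a contradiction.

\subsection{Structures preserved by the flow.}

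Take $x$ as the independent variable, and write $D=X/(Xx)=\p_x+f\p_y+g\p_z$. Where $Xx\neq0$, the flow of $D$ gives local {\it transport maps} between the planes $x=\mathrm{const}$. Consider a web or a Liouville equation in $(y,z)$ with coefficients in $K$, the variable $x$ being a parameter. We call it {\it invariant} if the transport maps preserve it.

By \eqref{law}, invariance of an equation amounts to a linear inhomogeneous system $Da=\mathcal Aa+\mathcal B$ over $K$. Likewise, invariance of a web says that $DW-\mathcal A'W$ is proportional to $W$. Only the derivation $D$ is applied to the unknown coefficients. Hence {\it it is enough to check invariance along one Zariski-dense trajectory}.

The next statement is a variant of the alternative which \cite{cas,CL,CW} draw from Cartan's classification of pseudogroups. We need it without an invariant volume, and we prove it from Picard--Vessiot theory \cite{PS}.

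\begin{proposition}\label{galois}
If $X$ has no invariant web and no invariant Liouville equation, then every first integral of $X$ is free.
\end{proposition}

\begin{proof}
{\it Dense trajectories.} A rational first integral $R$ would give the invariant web $R_y\,dy+R_z\,dz$. So the constants of $(K,X)$ are $\C$. For each $n$, the Wronskian with respect to $X$ of the monomials of degree at most $n$ is then a non-zero polynomial (cf.~\cite{per}). Through every point outside these countably many surfaces, the germ of the trajectory is Zariski-dense.

Let $H$ be a first integral. After shrinking its domain $U$, we may assume that $Xx$ does not vanish on $U$, and that there is a second first integral $H'$ such that $\p(H,H')/\p(y,z)$ does not vanish. Choose a dense trajectory $(x,y(x),z(x))$ in $U$. Restriction to it embeds $(K,D)$ in the field of germs of meromorphic functions of $x$.

{\it The groups.} Let $u,v$ be $H,H'$ minus their values on this trajectory, and put
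\[
\Phi_x(\eta,\zeta)=(u,v)\bigl(x,\,y(x)+\eta,\,z(x)+\zeta\bigr).
\]
The Taylor coefficients in $(\eta,\zeta)$ of orders $1$ to $k$ of any first integral satisfy one and the same linear differential system over $K$. The monomials $u^iv^j$, $1\le i+j\le k$, give a fundamental set of solutions. So the coefficients of the $k$-jet of $\Phi$ generate a Picard--Vessiot extension $K_k$ of $K$.

An element $\tau$ of its Galois group sends $u$ and $v$ to constant combinations of these monomials. That is, $\tau\Phi=g_\tau\circ\Phi$ for an invertible $k$-jet $g_\tau$ at the origin of $\C^2$. The $g_\tau$ form an algebraic group $\Gamma_k$. By the Galois correspondence, the fixed field is $K$ and the truncations $\Gamma_k\to\Gamma_j$ are onto.

{\it Order one.} If $\Gamma_1$ does not contain $SL_2$, its identity component is solvable. Then $\Gamma_1$ preserves a finite non-empty set of lines, hence a binary form $W$ up to a factor. The ratios of the coefficients of $\Phi^*W$ at $\eta=\zeta=0$ are fixed by the Galois group, so they lie in $K$. This web is preserved along the trajectory, hence invariant, which is excluded. Thus $\Gamma_1\supset SL_2$, and $\Gamma_1$ is reductive.

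{\it Order two.} Let $V_j$ be the space of plane vector fields with homogeneous coefficients of degree $j$. Let $\mathcal H_j\subset V_j$ consist of the Hamiltonian ones; it is an irreducible $SL_2$-module. We have $V_2=\mathcal H_2\oplus\mathcal R$, where $\mathcal R$ consists of the radial field multiplied by linear forms. The summands are irreducible, of dimensions $4$ and $2$.

The kernel of $\Gamma_2\to\Gamma_1$ is a submodule of $V_2$. Suppose it does not contain $\mathcal H_2$. Then it lies in $\mathcal R$. Formula \eqref{law}, taken at the origin, defines an affine action of $\Gamma_2$ on constant binary cubics, in which $\mathcal R$ acts trivially. This action factors through the reductive group $\Gamma_1$, so it has a fixed point $a$. Then $\Phi^*a$ at $\eta=\zeta=0$ has coefficients in $K$ and is an invariant Liouville equation, which is excluded. So the kernel contains $\mathcal H_2$.

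{\it All orders.} Fix $k\geq2$. Let $N_j\subset V_j$ be the space of terms of degree $j$ of those elements of $\operatorname{Lie}\Gamma_k$ which have no term of lower degree. We have shown that $N_1\supset\mathcal H_1$ and $N_2\supset\mathcal H_2$. Moreover $[N_i,N_j]\subset N_{i+j-1}$ for $i+j-1\le k$. The Poisson bracket $\{u^3,v^{j+1}\}$ is not zero, so irreducibility gives $[\mathcal H_2,\mathcal H_j]=\mathcal H_{j+1}$. Hence $N_j\supset\mathcal H_j$ for all $j\le k$.

Applied to $u$, the fields of $\mathcal H_j$ give all forms of degree $j$. The $\Gamma_k$-orbit of $u$ is therefore open in the space of $k$-jets of functions vanishing at the origin. Now let a polynomial over $K$ vanish on the $\p_y^i\p_z^jH$, $1\le i+j\le k$, along the trajectory. Applying the Galois group, we see that it vanishes on the Taylor coefficients of $h\circ\Phi$ for a Zariski-dense set of jets $h$. The map $h\mapsto h\circ\Phi$ is linear and invertible over $K_k$, so the polynomial is zero.

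Finally, consider a polynomial relation on $U$ which also involves $H$ itself. By what precedes, it becomes the zero polynomial when $H$ is replaced by its value on any dense trajectory. By Baire's theorem there are infinitely many such values. So the relation is trivial.
\end{proof}

\subsection{The scaling limit and its return fields.}

In this subsection and the next two, we make the following assumptions.
\begin{enumerate}
\item[(S1)] The variables have positive integer weights, and $X=X_0+X_1+X_2+\cdots$, where $X_j$ raises weights by $1-j$ and $X_0x\neq0$.
\item[(S2)] There are weighted homogeneous polynomials $A,B$ such that $dA\wedge dB$ is a non-zero constant multiple of $\iota_{X_0}(dx\wedge dy\wedge dz)$. The map $\pi=(A,B)\colon\C^3\to\C^2$ is onto, and its generic fibre is irreducible.
\item[(S3)] There is a polynomial $s$ with $(X_0s)^2=q(s)\ne0$, where $q$ is a cubic with a nodal factor $\Delta$, as in Section~\ref{PER}.
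\end{enumerate}
By (S2), the rational first integrals of $X_0$ lie in $\C(A,B)$, and the polynomial ones in $\C[A,B]$. On $\Omega=\{X_0x\ne0\}$ the functions $(x,A,B)$ are local coordinates. By (S3), a generic fibre maps onto an open part of the curve $w^2=q(s)$, and the time of $X_0$ satisfies $dt=ds/w$. A loop $\gamma$ in the fibre thus has a class, and its periods are $T_\gamma=\oint dt$ and $M_\gamma=\oint s\,dt$. The classes of the loops lying in $\Omega$ span the homology.

Let $h_\ep$ multiply each variable by $\ep$ raised to its weight. It carries $X$ to a constant multiple of
\[
X^\ep=X_0+\ep X_1+\ep^2X_2+\cdots .
\]
We denote by $E$ the generator of these scalings on the $(A,B)$-plane. We write a Darboux polynomial as $F=F_0+F_1+\cdots$, the weight dropping by one at each step, and we call $F_0\ne0$ its {\it top part}. Its eigenvalue is $\kappa_0+\kappa_1$, with $\kappa_0$ of weight one and $\kappa_1$ constant. With $F^\ep=\sum\ep^jF_j$ we have
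\begin{equation}\label{darb}
X^\ep F^\ep=(\kappa_0+\ep\kappa_1)F^\ep .
\end{equation}
In particular $F_0=0$ is invariant under $X_0$. So $F_0$ does not vanish on any open piece of a plane $x=\mathrm{const}$ inside $\Omega$.

Let $\gamma\subset\Omega$ be a loop in any fibre of $\pi$, based at $p$. Following the trajectories of $X^\ep$ near $\gamma$ gives a return map $P^\ep$ of the plane $x=x(p)$, holomorphic in $\ep$, with $P^0=\mathrm{id}$. Use $(A,B)$ as coordinates on this plane. If
\[
P^\ep=\mathrm{id}+\ep^mZ+O(\ep^{m+1}),
\]
we call $Z$ a {\it return field of order $m$}. It is a germ of a vector field on the $(A,B)$-plane. At order one it is given by the usual averaging formula
\begin{equation}\label{avg}
Z=\Bigl(\oint_\gamma X_1A\,dt\Bigr)\p_A+\Bigl(\oint_\gamma X_1B\,dt\Bigr)\p_B .
\end{equation}
Moving the base plane conjugates $P^\ep$ by a map $\mathrm{id}+O(\ep)$, which leaves $Z$ unchanged. Since $h_\lambda$ conjugates the return maps for $\ep$ and $\lambda\ep$, we get
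\begin{equation}\label{hom}
[E,Z]=-mZ .
\end{equation}
Call a rational web on the $(A,B)$-plane {\it admissible} if it is preserved by $E$ and by all return fields.

\begin{lemma}\label{limit}
Suppose there is no admissible web. Then $X$ has no invariant web. Moreover, any invariant Liouville equation of $X$ yields a rational Liouville equation $a^0$ on the $(A,B)$-plane such that:
\begin{enumerate}
\item every return field is a symmetry of $a^0$, and the form $L$ of $a^0$ is zero;
\item $a^0$ is holomorphic on $\pi(\Omega\setminus\{F_0=0\})$, where $F$ is $1$ or some Darboux polynomial of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be an invariant web, written with polynomial coefficients. Up to a power of $\ep$, its image by $h_\ep$ is $W^\ep=W^0+O(\ep)$, where $W^0\ne0$ is homogeneous. It is invariant for $X^\ep$, so $W^0$ is invariant for $X_0$. When $W^0$ is written in $dA,dB$, the ratios of its coefficients are rational and constant along $X_0$. Thus $W^0$ is a rational web on the $(A,B)$-plane, preserved by $E$. For any return map, the form
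\[
(P^\ep)^*W^\ep=W^\ep+\ep^m\mathcal L_ZW^0+O(\ep^{m+1})
\]
is proportional to $W^\ep$. Hence $\mathcal L_ZW^0$ is proportional to $W^0$, and $W^0$ is admissible. This is a contradiction.

Now let $a$ be an invariant Liouville equation. By \eqref{law}, transport maps preserve its polar set. So its denominator divides $F\,(Xx)^N$ for some $N$, where $F$ is $1$ or a Darboux polynomial. Write the image of $a$ by $h_\ep$ as
\[
a^\ep=\ep^{-n}\bigl(a^0+O(\ep)\bigr),\qquad n\ge0,
\]
with $a^0\neq0$ if $n>0$. This expansion is holomorphic on $\Omega\setminus\{F_0=0\}$.

Suppose $n>0$. The second term of \eqref{law} is $O(1)$ for a transport map and $O(\ep^m)$ for $P^\ep$. After multiplication by $\ep^n$ it does not contribute at the orders used above. The preceding argument then shows that the cubic form $a^0$ is an admissible web. Hence $n=0$.

So $a^0$ is a Liouville equation invariant under $X_0$ and under the scalings. In the coordinates $(A,B)$ its coefficients are rational and constant along $X_0$, so it is defined on the $(A,B)$-plane. The terms in $\ep^m$ of $(P^\ep)^*a^\ep=a^\ep$ say that $Z$ is a symmetry of $a^0$. If $L$ were not zero, it would be an admissible web.
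\end{proof}

\subsection{The criterion.}

\begin{proposition}\label{crit}
Assume {\rm(S1)--(S3)} and the following.
\begin{enumerate}
\item[\rm(C1)] There are rational vector fields $Y_0\neq0$ and $Y_1$ on the $(A,B)$-plane, and two loops in a generic fibre with independent classes $\delta$, whose return fields have the same order $m$ and equal
$Z_\delta=T_\delta Y_0+M_\delta Y_1$.
\item[\rm(C2)] Either $Y_0\wedge Y_1\ne0$, or $Y_0$ is parallel to $E$ and some return field is not.
\item[\rm(C3)] The set $\Omega\cap\{\Delta(A,B)=0\}$ is not empty, and no top part of a Darboux polynomial of $X$ vanishes on all of it.
\end{enumerate}
Then every first integral of $X$ is free.
\end{proposition}

\begin{proof}
Define $Z_\delta$ by the same formula for every complex class $\delta$. By linearity, it satisfies \eqref{hom} and preserves every web or equation that the return fields preserve.

Suppose there is an admissible web. Near a generic point, each of its branches is an algebraic direction field preserved by $E$ and by the $Z_\delta$. We claim that each branch contains both $Y_0$ and $Y_1$.

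If the branch is the direction of $E$, then \eqref{hom} shows that every $Z_\delta$ is parallel to $E$. The claim follows from Lemma~\ref{periods}. Otherwise the branch is $\omega=0$, where $\omega$ is an algebraic $1$-form with $\omega(E)=1$. Invariance under $E$ gives $\mathcal L_E\omega=0$, hence $\iota_Ed\omega=0$, and $\omega$ is closed. So $\mathcal L_{Z_\delta}\omega=d(\omega(Z_\delta))$. This form is a multiple of $\omega$, and evaluating it on $E$ gives
\[
d\bigl(\omega(Z_\delta)\bigr)=-m\,\omega(Z_\delta)\,\omega .
\]
The local solutions of this linear equation form a space of dimension one, while $\delta$ ranges over a space of dimension two. So for some $\delta\ne0$ we have $T_\delta\,\omega(Y_0)+M_\delta\,\omega(Y_1)=0$. Lemma~\ref{periods} again gives the claim.

The claim is impossible if $Y_0\wedge Y_1\neq0$. In the other case of (C2), it says that the only branch is the direction of $E$. By \eqref{hom}, a return field which is not parallel to $E$ does not preserve this direction. So there is no admissible web, and $X$ has no invariant web.

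Suppose now that $X$ has an invariant Liouville equation, and let $a^0$ be given by Lemma~\ref{limit}. The map $\pi$ is a submersion on $\Omega$, so (C3) shows that $a^0$ is holomorphic at a generic point of the curve $\Delta=0$. Continue the symmetries $Z_\delta$ analytically to the vicinity of this point. Since $L=0$, they are polynomial in suitable coordinates centred there, so they have no monodromy around $\Delta=0$. But some class $\delta$ is carried by this monodromy to a class $\delta'\ne\delta$. Then $Z_{\delta'-\delta}=0$, which contradicts Lemma~\ref{periods} because $Y_0\ne0$. Proposition~\ref{galois} now applies.
\end{proof}

\subsection{Two tests for Darboux polynomials.}

Condition (C3) can be checked without classifying the Darboux polynomials. Our first test is a form of the analysis by weights made in \cite{LZ,SD,LZR}.

\begin{lemma}\label{test1}
Assume {\rm(C1)} with $m=1$ and $Y_1$ polynomial. Assume also that $X_0$ and $X_1$ are invariant under a finite group of weight-preserving linear maps which fixes no non-zero polynomial of weight one. Then every top part $F_0$ divides some $G(A,B)\ne0$, with $G$ homogeneous and $Y_1G=0$. If moreover $\Delta$ does not divide $Y_1\Delta$ and the surface $\Delta=0$ meets $\Omega$, then {\rm(C3)} holds.
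\end{lemma}

\begin{proof}
Multiply together the images of $F^\ep$ under the group. The images of $\kappa_0$ add up to zero. By \eqref{darb}, the product is therefore $G+\ep G_1+O(\ep^2)$, where $X_0G=0$ and $X_0G_1+X_1G=cG$ for a constant $c$. So $G$ is a polynomial in $A,B$. Integrating the second relation along a loop of (C1) gives $Z_\delta G=c\,T_\delta G$. By Lemma~\ref{periods}, $Y_1G=0$. Every irreducible factor of $G$ then divides its own image by $Y_1$. Under the last hypothesis $\Delta$ is not such a factor, and (C3) follows because $\pi$ is a submersion on $\Omega$.
\end{proof}

\begin{lemma}\label{test2}
Let $Z$ be the return field of a loop based at a point $p\in\Omega$ where $\Delta=0$ and $Z\Delta\ne0$. Then {\rm(C3)} holds.
\end{lemma}

\begin{proof}
By \eqref{darb}, $F^\ep\circ P^\ep=u^\ep F^\ep$ on the base plane, with $u^\ep$ holomorphic. Hence $(u^\ep-1)F^\ep=\ep^mZF_0+O(\ep^{m+1})$, and $F_0$ divides $ZF_0$ near $p$. The zero set of $F_0$ in this plane is thus invariant under $Z$. It has no interior, so it cannot contain the curve $\Delta=0$, to which $Z$ is transverse.
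\end{proof}

\subsection{Dependence on time.}

\begin{proposition}\label{time}
Suppose that $X$ has no differentially algebraic first integral. Then it has a differentially algebraic time-dependent one if and only if there is a closed rational $1$-form $\theta$ with $\theta(X)=1$. In that case $\theta$ is unique, and all such integrals are locally functions of $t-\int\theta$. There is no such $\theta$ if $X$ has an equilibrium and no Darboux polynomial.
\end{proposition}

\begin{proof}
If $\theta$ exists, then $t-\int\theta$ is an integral of the required kind. It is unique because a primitive of the difference of two such forms is differentially algebraic and annihilated by $X$.

Conversely, let $H(t,p)$ be a differentially algebraic time-dependent first integral. By hypothesis $\p_tH\not\equiv0$, so we can solve $H(t,p)=c$ locally as $t=\Theta_c(p)$. Then $X\Theta_c=1$. The derivatives of $\Theta_c$ are rational in those of $H$ evaluated at $(\Theta_c(p),p)$, so $\Theta_c$ is differentially algebraic. The differences $\Theta_c-\Theta_{c'}$ are therefore constant. Hence $H$ is a function of $t-\Theta$, where $\Theta$ is one of the $\Theta_c$. It remains to show that $d\Theta$ is rational.

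Let $K^{(n)}$ be generated over $K$ by the derivatives of $\Theta$ of order at most $n$. Some $K^{(n+1)}$ is algebraic over $K^{(n)}$, and it is then stable under differentiation. It is the function field of a variety $V$ dominating $\C^3$, to which $\p_x,\p_y,\p_z$ lift as commuting vector fields. Shrink $V$ so that it is smooth and these fields and $\Theta$ are regular. By the theorem of Frobenius, each point of $V$ lies on a local section $\psi$ tangent to the three fields. The function $\Theta\circ\psi$ is differentially algebraic and satisfies $X(\Theta\circ\psi)=1$. Two sections through points of one fibre thus give functions differing by a constant. So $\Theta_x,\Theta_y,\Theta_z$ are constant on the fibres of $V\to\C^3$, and they belong to $K$.

For the last assertion, note that $\mathcal L_X\theta=0$, so the polar set of $\theta$ is invariant. Without Darboux polynomials, $\theta$ is polynomial. Then $\theta(X)=1$ fails at an equilibrium.
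\end{proof}

\section{Results for two dynamical systems.}\label{RESULTS}

The parameters are arbitrary complex numbers unless stated otherwise.

\subsection{The Lorenz model.}

This is the system
\begin{equation}\label{lorenz}
\dot x=\s(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz .
\end{equation}
If $\s=0$, then $x$ is a first integral. Assume $\s\ne0$ and give $(x,y,z)$ the weights $(1,2,2)$. Then
\[
X_0=\s y\,\p_x-xz\,\p_y+xy\,\p_z,\qquad X_1=-\s x\,\p_x-y\,\p_y-bz\,\p_z,\qquad X_2=rx\,\p_y .
\]
Averaging over this integrable limit is familiar from the study of the model at large $r$ \cite{rob}. We take
\[
A=x^2-2\s z,\qquad B=y^2+z^2,\qquad s=z,\qquad q(s)=(A+2\s s)(B-s^2).
\]
The fibres of $\pi$ are the curves $y^2=B-(x^2-A)^2/4\s^2$, and (S1)--(S3) hold. Both $B$ and $A^2-4\s^2B$ are nodal factors, and both surfaces meet $\Omega=\{y\ne0\}$. One finds
\begin{gather*}
X_1A=-2\s A+2\s(b-2\s)z,\qquad X_1B=-2B+2(1-b)z^2,\\
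X_0(xy)=\s B-Az-3\s z^2 .
\end{gather*}
The last identity gives $\oint z^2dt=(\s BT-AM)/3\s$. By \eqref{avg}, condition (C1) holds with $m=1$ and
\begin{equation}\label{YL}
Y_0=-2\s A\,\p_A-\frac{2(b+2)}3\,B\,\p_B,\qquad
Y_1=2\s(b-2\s)\,\p_A-\frac{2(1-b)}{3\s}\,A\,\p_B .
\end{equation}

\medbreak
{\it The case $(b,\s)\ne(1,\frac12)$.} From \eqref{YL},
\[
Y_0\wedge Y_1=\tfrac43\bigl[(1-b)A^2+\s(b+2)(b-2\s)B\bigr]\,\p_A\wedge\p_B .
\]
This vanishes identically only for $(b,\s)=(1,\frac12)$, so (C2) holds. Next,
\[
Y_1B=-\frac{2(1-b)}{3\s}\,A,\qquad Y_1(A^2-4\s^2B)=\frac{4\s}3\,(b-6\s+2)\,A .
\]
These too vanish together only for $(b,\s)=(1,\frac12)$. So one of the two nodal factors does not divide its image by $Y_1$, and we take it as $\Delta$. Lemma~\ref{test1}, with the symmetry $(x,y,z)\mapsto(-x,-y,z)$, gives (C3). All first integrals are free.

\medbreak
{\it The case $(b,\s)=(1,\frac12)$.} If $r=0$, then $B/A^2$ is a first integral. Let $r\ne0$. Now $Y_0=-E/2$ and $Y_1=0$, so we need another return field. It comes from the logarithmic branching known from the Painlev\'e test \cite{seg}.

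On any fibre, a large circle $|x|=R$ lifts to a loop $\gamma_\infty\subset\Omega$. The form $dt=2\,dx/y$ is holomorphic and non-zero at $x=\infty$. So $\gamma_\infty$ corresponds to a closed path in the $t$-plane around a pole $t_0$, at which
\begin{equation}\label{pole}
x^2=-4(t-t_0)^{-2}+O(1).
\end{equation}
We follow $X^\ep$ along the same closed path, starting from $t=0$. Put
\[
\lambda=\e^{-\ep t/2}=1-\tfrac12\ep\tau,\qquad (x,y,z)=(\lambda\xi,\lambda^2\eta,\lambda^2\zeta).
\]
The path is closed in $\tau$ too, and $\lambda=1$ at its ends. With $'=d/d\tau$, the system becomes
\[
\xi'=\tfrac12\eta,\qquad \eta'=-\xi\zeta+\ep^2r\lambda^{-2}\xi,\qquad \zeta'=\xi\eta .
\]
So $\xi^2-\zeta$ keeps its initial value $A$, and
\[
2\xi''=-\xi^3+\bigl(A+r\ep^2+r\ep^3\tau+\tfrac34r\ep^4\tau^2+O(\ep^5)\bigr)\xi .
\]
If we stop after the term in $\ep^3$, this is the second Painlev\'e equation with zero parameter, up to affine changes of variables. All its solutions are meromorphic in the plane \cite{GLS}, so each returns to its initial data. The full system therefore returns to within $O(\ep^4)$. The coefficient of $\ep^4$ is the first variation produced by the term $\frac34r\tau^2\xi$ in $\eta'$. It leaves $A$ unchanged. By \eqref{pole}, it changes $B=\eta^2+\zeta^2$ by
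\[
\tfrac32r\oint\tau^2\xi\eta\,d\tau=\tfrac32r\oint\tau^2\,d(\xi^2)=-3r\oint\tau\,\xi^2\,d\tau=24\pi i\,r
\]
for a positively oriented path. Coming back to the base plane takes a time $O(\ep^4)$, during which $A$ and $B$ change by $O(\ep^5)$.

Hence $\gamma_\infty$ has the return field $24\pi i\,r\,\p_B$, of order four, over every point of the plane. This field is not parallel to $E$, so (C2) holds. It is transverse to the curve $B=0$, so Lemma~\ref{test2} gives (C3) with $\Delta=B$. All first integrals are again free.

\medbreak
{\it Dependence on time.} Suppose all first integrals are free. The origin is an equilibrium, so Proposition~\ref{time} shows that a differentially algebraic time-dependent integral requires a Darboux polynomial $F$. Conversely, given $F$, the product $\tilde F=F(x,y,z)\,F(-x,-y,z)$ has the constant eigenvalue $2\kappa_1$, and $\tilde F\e^{-2\kappa_1t}$ is such an integral.

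For real parameters with $\s\ne0$, it is proved in \cite{LZ,SD} that a Darboux polynomial exists exactly in the six cases found by Segur \cite{seg} and Ku\'s \cite{kus}:
\begin{equation}\label{six}
(b,\s,r)=(2\s,\s,r),\ \ (1,\s,0),\ \ (1,1,r),\ \ (0,\tfrac13,r),\ \ (4,1,r),\ \ (6\s-2,\s,2\s-1).
\end{equation}
This is the only place where we rely on that classification. We have proved the following.

\begin{theorem}\label{thL}
If $\s=0$ or $(b,\s,r)=(1,\frac12,0)$, the Lorenz model has a rational first integral. For all other $(b,\s,r)\in\C^3$:
\begin{enumerate}
\item every first integral is free;
\item a differentially algebraic time-dependent first integral exists if and only if a Darboux polynomial exists, and any two such integrals are functionally dependent. For real parameters this happens exactly in the cases \eqref{six}, with the integrals shown in Table~\ref{table1}.
\end{enumerate}
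\end{theorem}

\subsection{The Rikitake dynamo.}

This is the system
\begin{equation}\label{riki}
\dot x=-\mu x+y(z+\beta),\qquad \dot y=-\mu y+x(z-\beta),\qquad \dot z=\alpha-xy .
\end{equation}
The polynomial $Q=x^2-y^2+4\beta z$ satisfies
\begin{equation}\label{Q}
XQ=-2\mu Q+8\mu\beta z+4\alpha\beta .
\end{equation}
So $Q$ is a first integral when $\mu=\alpha\beta=0$. For the other cases, give all variables the weight one. Then
\[
X_0=yz\,\p_x+xz\,\p_y-xy\,\p_z,\qquad X_1=(\beta y-\mu x)\p_x-(\beta x+\mu y)\p_y,\qquad X_2=\alpha\,\p_z .
\]
Assumptions (S1)--(S3) hold with
\[
A=x^2+z^2,\qquad B=y^2+z^2,\qquad s=z^2,\qquad q(s)=4s(A-s)(B-s),\qquad\Delta=A .
\]
The surface $A=0$ meets $\Omega=\{yz\neq0\}$. Put $I=A-B=x^2-y^2$ and $J=A+B$. On a fibre we have $xy\,dt=-dz$ and $(x\mp y)^2=J-2s\mp2xy$. Hence
\begin{equation}\label{int}
\oint xy\,dt=0,\qquad \oint\frac{x\mp y}{x\pm y}\,dt=\frac{JT-2M}{I}.
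\end{equation}
We also have $z\,dt=d\log(x+y)=dx/y$. On any fibre a large circle $|x|=R$ lifts to a loop $\gamma_\infty\subset\Omega$, which we orient so that $\oint z\,dt=2\pi i$. On a generic fibre its class is zero.

\medbreak
{\it The case $\mu\ne0$.} We have
\[
X_1A=-2\mu(A-s)+2\beta xy,\qquad X_1B=-2\mu(B-s)-2\beta xy .
\]
So (C1) holds with $m=1$ and
\[
Y_0=-2\mu(A\,\p_A+B\,\p_B),\qquad Y_1=2\mu(\p_A+\p_B).
\]
These fields are independent, which is (C2). The map $(x,y,z)\mapsto(y,-x,-z)$ has order four, preserves $X_0$ and $X_1$, and fixes no non-zero linear form. Since $Y_1A=2\mu$, Lemma~\ref{test1} gives (C3). All first integrals are free.

\medbreak
{\it The case $\mu=0$, $\alpha\beta\ne0$.} The return fields of order one now vanish. The functions $A^\ep=x^2+(z+\ep\beta)^2$ and $B^\ep=y^2+(z-\ep\beta)^2$ satisfy
\begin{equation}\label{AB}
X^\ep A^\ep=2\ep^2\alpha(z+\ep\beta),\qquad X^\ep B^\ep=2\ep^2\alpha(z-\ep\beta).
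\end{equation}
They differ from $A,B$ by $O(\ep)$, so the leading term of a return map can be read from them. In particular every return map is $\mathrm{id}+O(\ep^2)$. The loop $\gamma_\infty$ has the return field $4\pi i\alpha(\p_A+\p_B)$, of order two, and Lemma~\ref{test2} gives (C3).

Take any loop $\gamma\subset\Omega$ in a generic fibre. Adding a multiple of $\gamma_\infty$, which does not change its class, we may assume that $x+y$ has winding number zero along $\gamma$. Along the trajectories of $X^\ep$,
\[
z\,dt=d\log(x+y)+\ep\beta\,\frac{x-y}{x+y}\,dt .
\]
During one return, $\log(x+y)$ changes by $O(\ep^2)$. By \eqref{int}, it follows that $\int z\,dt=\ep\beta(JT-2M)/I+O(\ep^2)$. Then \eqref{AB} shows that $\gamma$ has the return field of order three
\[
Z_\gamma=4\alpha\beta\Bigl(T_\gamma\,\p_I+\frac{JT_\gamma-2M_\gamma}{I}\,\p_J\Bigr).
\]
So (C1) holds with $Y_0=4\alpha\beta\bigl(\p_I+(J/I)\p_J\bigr)$ and $Y_1=-(8\alpha\beta/I)\,\p_J$. These fields are independent, and all first integrals are free.

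\medbreak
{\it Dependence on time.} By \eqref{Q}, there is the integral $Q-4\alpha\beta t$ when $\mu=0$, and the integral $Q\,\e^{2\mu t}$ when $\beta=0$. Let $\mu\beta\ne0$. There is an equilibrium, given by
\[
z^2=\beta^2+\mu^2,\qquad x^2=\alpha(z+\beta)/\mu,\qquad y=\mu x/(z+\beta).
\]
To apply Proposition~\ref{time}, we check that there is no Darboux polynomial $F$ (cf.~\cite{LZR}).

By Lemma~\ref{test1}, $F_0$ divides a power of $I$. So we may take $F_0=(x+y)^k(x-y)^n$, and then $\kappa_0=(k-n)z$. The terms in $\ep$ of \eqref{darb} give $X_0(F_1/F_0)+X_1F_0/F_0=\kappa_1$. Integrating by means of \eqref{int}, we find
\[
\beta(n-k)\,\frac{JT-2M}{I}=\bigl(\kappa_1+(k+n)\mu\bigr)\,T .
\]
By Lemma~\ref{periods}, $k=n\geq1$ and the eigenvalue of $F$ is $-2n\mu$. Now write $F-Q^n=R_{2n-1}+R_{2n-2}+\cdots$, with $R_j$ homogeneous of degree $j$. From \eqref{Q},
\[
(X+2n\mu)(F-Q^n)=-nQ^{n-1}(8\mu\beta z+4\alpha\beta).
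\]
In degree $2n$ this gives $X_0R_{2n-1}=0$. Thus $R_{2n-1}$ is a polynomial in $A,B$ of odd degree in $x,y,z$, so it vanishes. In degree $2n-1$ we then get $X_0R_{2n-2}=-8n\mu\beta zI^{n-1}$. Integration along $\gamma_\infty$ gives $\mu\beta=0$, a contradiction. We have proved the following.

\begin{theorem}\label{thR}
If $\mu=\alpha\beta=0$, the Rikitake dynamo has the first integral $x^2-y^2+4\beta z$. For all other $(\alpha,\beta,\mu)\in\C^3$:
\begin{enumerate}
\item every first integral is free;
\item a differentially algebraic time-dependent first integral exists if and only if $\mu\beta=0$. It is then a function of $x^2-y^2+4\beta z-4\alpha\beta t$ if $\mu=0$, and of $(x^2-y^2)\,\e^{2\mu t}$ if $\beta=0$.
\end{enumerate}
\end{theorem}

\section{Conclusion.}\label{CONCL}

Table~\ref{table1} gathers the results. All the integrals in it were known. What is new is that the list of parameter values is complete for the whole class of differentially algebraic functions. Quadratures, special functions and multivalued expressions built from them give no further case. Outside the rational cases, an autonomous first integral does not satisfy even one additional algebraic partial differential equation.

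This answers the divergence enigma of \cite{LC} in the negative, within that class. When $1+b+\s=0$ and $\s\ne0$, every first integral of the Lorenz model is free. For real parameters, a differentially algebraic time-dependent one exists only where this plane meets the cases \eqref{six}, namely at
\[
(b,\s,r)=(-\tfrac23,-\tfrac13,r),\qquad(1,-2,0),\qquad(-\tfrac87,\tfrac17,-\tfrac57).
\]

Two questions lie outside the method. It does not say whether a free first integral can extend to a single-valued function on a large domain. Nor does it apply to the Lotka--Volterra system of \cite{LC}, which is homogeneous and so has no lower-order terms to average. The Liouvillian first integrals of that system are studied in \cite{MO}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|c|}
\hline
System & Parameters & Differentially algebraic integral & All autonomous ones free\\
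\hline
Lorenz & $(b,0,r)$ & $x$ & no\\
$(b,\s,r)$ & $(1,\frac12,0)$ & $(y^2+z^2)/(x^2-z)^2$ & no\\
\cline{2-4}
 & $(2\s,\s,r)$ & $(x^2-2\s z)\,\e^{2\s t}$ & yes\\
 & $(1,\s,0)$ & $(y^2+z^2)\,\e^{2t}$ & yes\\
 & $(1,1,r)$ & $(y^2+z^2-rx^2)\,\e^{2t}$ & yes\\
 & $(0,\frac13,r)$ & $(9x^4-12x^2z-4y^2-8xy+12rx^2)\,\e^{4t/3}$ & yes\\
 & $(4,1,r)$ & $\bigl(x^4-4x^2z-4y^2+8xy$ & yes\\
 & & \qquad${}-4rx^2-16(1-r)z\bigr)\,\e^{4t}$ & \\
 & $(6\s-2,\s,2\s-1)$ & $\bigl(x^4-4\s x^2z-4(\s y-rx)^2\bigr)\,\e^{4\s t}$ & yes\\
 & other real values & none & yes\\
\hline
Rikitake & $\mu=\alpha\beta=0$ & $x^2-y^2+4\beta z$ & no\\
\cline{2-4}
$(\alpha,\beta,\mu)$ & $\mu=0$, $\alpha\beta\ne0$ & $x^2-y^2+4\beta z-4\alpha\beta t$ & yes\\
 & $\mu\ne0$, $\beta=0$ & $(x^2-y^2)\,\e^{2\mu t}$ & yes\\
 & $\mu\beta\neq0$ & none & yes\\
\hline
\end{tabular}
\caption{The classification. Rows marked ``yes'' exclude the parameter values of rows marked ``no''. In a row marked ``yes'', every differentially algebraic time-dependent first integral is a function of the one shown.}
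\label{table1}
\end{table}

\end{document}
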